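\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\re}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\wh}{\mathscr{W}}
\newcommand{\she}{\mathcal{Z}}
\newcommand{\om}{\omega}

\title{Positivity of the stochastic heat equation by size-biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the solution of the stochastic heat equation is strictly positive and that its logarithm has a Gaussian lower tail. Shifting the noise along an independent Brownian bridge and applying Jensen's inequality bounds the moment of order $-p$ by the moment of order $1-p$. Induction then bounds every negative moment, with explicit constants. Neither concentration of measure nor any Gaussian convexity inequality is used.
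\end{abstract}

Mueller \cite{Mu} proved that the stochastic heat equation (SHE) turns a non-negative, non-zero initial condition into a strictly positive function. This is what allows one to take the logarithm in the Hopf--Cole solution of the KPZ equation, and to normalize the continuum directed polymer \cite{AKQ}. Negative moments were obtained by Mueller and Nualart \cite{MN}.

Moreno Flores \cite{MF} proved a Gaussian lower tail for the logarithm and deduced positivity from it. Following Talagrand and Carmona--Hu \cite{CH}, he finds a set of good environments by the Paley--Zygmund inequality and two overlap estimates, and applies Gaussian concentration around that set. Hu and L\^e \cite{HL} adapted this argument to mollified noise. The shortest route we know is more recent. W.-K.~Chen \cite{Chen} showed by stochastic control that $\lambda^{-1}\log\esp e^{\lambda F}$ is convex in $\lambda$ when $F$ is a convex function of a Gaussian vector, and Liu and Xie \cite{LX} deduced that $\esp Z^{-p}\le(\esp Z^2)^{p(p+1)/2}$ for normalized Gaussian partition functions. A related tail bound follows from Ehrhard's inequality \cite[Proposition 2.6]{BNU}. Each of these proofs of the Gaussian tail rests on a dimension-free Gaussian inequality.

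In one space dimension, no such inequality is needed. The overlap of a Brownian bridge with a \emph{fixed} path has an exponential moment bounded by a constant $K$ that does not depend on the path. Hence, in every environment, raising the noise along an independent bridge multiplies the normalized partition function $Z$ by at most $K$ on average. Raising the noise in this way amounts to weighting its law by $Z$, so Jensen's inequality gives
\[
 \esp Z^{-p}\le K^p\,\esp Z^{1-p}.
\]
It remains only to iterate.

This description of the size-biased law goes back to Kahane and Peyri\`ere \cite{KP} and, for polymers, to Birkner \cite{Bi}. It has been combined with Jensen's inequality to bound fractional moments from below, for instance in \cite{AO}. The work closest to ours is that of Garban, Holden, Sep\'ulveda and Sun \cite{GHSS} on Gaussian multiplicative chaos. They use size-biasing and the FKG inequality to get a negative moment of small order, and then raise the order through the Markov property of the free field. What we add is that a bound uniform in the second path turns size-biasing into a closed recursion, which yields the Gaussian tail directly.

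\section{Results}

Let $\wh$ be a space-time white noise, and let $\she$ be the continuous version, on $(0,\infty)\times\re$, of the mild solution of
\[
 \partial_t\she=\tfrac12\Delta\she+\she\wh,\qquad \she(0,\cdot)=\delta_0 .
\]
We use the convention $0^{-p}=+\infty$, and set
\[
 g_t(x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad
 K_t=\sum_{k\ge0}\frac{\sqrt\pi\,(t/2)^{k/2}}{\Gamma(\frac{k+1}2)},\qquad
 \sigma_t=\sqrt{\log K_t}.
\]
For $t>0$, the function $K_t$ is finite, continuous and larger than $1$.

\begin{theorem}\label{main}
$a)$ For all $t>0$, $x\in\re$, $p>0$ and $u>0$,
\begin{align}
 \esp\,\she(t,x)^{-p}&\le g_t(x)^{-p}\,K_t^{(p+1/2)^2/2},\label{moments}\\
 \p\left[\she(t,x)<g_t(x)K_t^{-1}e^{-\sigma_tu}\right]&\le e^{-u^2/2}.\label{tail}
\end{align}
$b)$ Almost surely, $\she(t,x)>0$ for all $t>0$ and $x\in\re$.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item This contains Theorem 1 of \cite{MF}. Let $c(t,x)=\min\{g_t(x)/K_t,\,1/\sigma_t\}$, and let $\kappa_p(t,x)$ be the right side of \eqref{moments}. Both functions are continuous and positive on $(0,\infty)\times\re$, hence locally bounded and locally bounded away from $0$. By \eqref{tail} and \eqref{moments},
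\[
 \p\left[\she(t,x)<c(t,x)e^{-u/c(t,x)}\right]\le e^{-u^2/2},\qquad
 \esp\,\she(t,x)^{-p}\le\kappa_p(t,x)\,e^{p^2/\kappa_p(t,x)}.
\]
\item The gain is in the proof rather than in the bounds. The inequality of \cite{LX} needs only a second moment and gives better constants. Exact formulas show that the true exponent in the far lower tail is $5/2$ \cite{CG}.
\item The initial condition may be any measure $\mu\ge0$, $\mu\ne0$, with $g_t*\mu$ finite for all $t>0$. Replace $g_t(x)$ by $(g_t*\mu)(x)$, and start the bridge below from a random point with law $g_t(x-z)\mu(dz)/(g_t*\mu)(x)$. Its densities $q_k$ are then mixtures of bridge densities, so \eqref{max} remains an upper bound and the proof is otherwise the same.
\end{enumerate}
\end{remark}

Section \ref{pre} approximates $\she(t,x)$ by a function of finitely many Gaussian variables. Section \ref{proof} proves the recursion and the theorem. The constant $K_t$ is computed in the appendix.

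\section{Some preliminaries}\label{pre}

Fix $t>0$ and $x\in\re$, and write $Z=\she(t,x)/g_t(x)$, $K=K_t$ and $\sigma=\sigma_t$. Let $B$ be a Brownian bridge from $(0,0)$ to $(t,x)$, independent of the noise. We write $E$ for the average over $B$, and $\esp$ for the average over the noise.

\subsection{Two standard facts about the SHE}

We use two facts from the construction of the solution. Neither depends on positivity. The first is regularity \cite{CD}: almost surely, $\she$ is H\"older continuous of every order less than $1/4$ on compact subsets of $(0,\infty)\times\re$. It is needed only for part $b)$.

The second is the chaos expansion, obtained by iterating the mild equation (see \cite{AKQ} or \cite[Section 2]{HL}). For $s$ in the simplex $T_k=\{0<s_1<\dots<s_k<t\}$, let $q_k(s,\cdot)$ be the density of $(B_{s_1},\dots,B_{s_k})$. Then, in $L^2(\p)$,
\[
 Z=1+\sum_{k\ge1}\int_{T_k\times\re^k}q_k(s,y)\,\wh(ds_1dy_1)\cdots\wh(ds_kdy_k).
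\]
For bounded $h\in L^2([0,t]\times\re)$, the variable $e^{\wh(h)-\|h\|_2^2/2}$ has the same expansion with $\prod_ih(s_i,y_i)$ in place of $q_k$ \cite[Section 1.1]{Nu}. The It\^o isometry therefore gives
\begin{equation}\label{FK}
 \esp\left[Z\,e^{\wh(h)-\|h\|_2^2/2}\right]
 =1+\sum_{k\ge1}\int_{T_k\times\re^k}q_k(s,y)\prod_{i=1}^kh(s_i,y_i)\,dy\,ds
 =E\,e^{\int_0^th(s,B_s)\,ds},
\end{equation}
where the second equality is the power series of the exponential.

\subsection{A polymer in a finite environment}

For $b,\om\in\re^m$, let $M_b(\om)=e^{b\cdot\om-|b|^2/2}$. If $\om$ is a standard Gaussian vector and $f\ge0$ is measurable, completing the square gives
\begin{equation}\label{shift}
 \esp\left[M_b(\om)f(\om)\right]=\esp f(\om+b).
\end{equation}

For $N\ge1$, cut $[0,t)\times[-N,N)$ into half-open cells $Q$ of duration $\tau=2^{-N}t$ and width $\delta=2^{-N}$. The functions $e_Q=(\tau\delta)^{-1/2}\mathbf 1_Q$ are orthonormal, so $\om=(\wh(e_Q))_Q$ is a standard Gaussian vector. To a continuous path $\gamma:[0,t]\to\re$ we attach the vector $a(\gamma)$ with coordinates
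\[
 a_Q(\gamma)=\int_0^te_Q(s,\gamma_s)\,ds,
\]
and we define the partition function
\[
 Z_N(\om)=E\,M_{a(B)}(\om).
\]
For fixed $N$ the vectors $a(\gamma)$ are bounded, so $0<Z_N<\infty$. Moreover $\esp Z_N=1$. Martingale approximations of this kind are standard in multiplicative chaos; see \cite{QRV} for their use with heat equations.

\begin{lemma}\label{approx}
$Z_N\to Z$ almost surely. In particular, $Z\ge0$ almost surely.
\end{lemma}

\begin{proof}
Taking $h=\sum_Qb_Qe_Q$ in \eqref{FK}, and then using $\esp[M_aM_b]=e^{a\cdot b}$, we get
\[
 \esp[Z\,M_b]=E\,e^{a(B)\cdot b}=\esp[Z_NM_b]\qquad\text{for all }b.
\]
Let $\mathcal F_N$ be the $\sigma$-field generated by $\om$. The $M_b$ span a dense subspace of $L^2(\mathcal F_N)$, so $Z_N=\esp[Z\,|\,\mathcal F_N]$. The $\mathcal F_N$ increase and generate the noise on $[0,t]\times\re$, so the martingale convergence theorem applies.
\end{proof}

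The scalar product $a(B)\cdot a(\gamma)$ is the overlap of $B$ and $\gamma$. The only estimate we need is
\begin{equation}\label{overlap}
 E\,e^{a(B)\cdot a(\gamma)}\le K\qquad\text{for every $N$ and every continuous path $\gamma$},
\end{equation}
which is Lemma \ref{overlap-lemma} in the appendix.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{recursion}
For all $N\ge1$ and $p>0$, we have $\esp Z_N^{-p}\le K^p\,\esp Z_N^{1-p}$.
\end{lemma}

\begin{proof}
Let $E'$ denote the average over an independent copy $B'$ of $B$. For every $\om$, the bound \eqref{overlap} with $\gamma=B'$ gives
\[
 E\,Z_N(\om+a(B))=E'\left[M_{a(B')}(\om)\;E\,e^{a(B)\cdot a(B')}\right]\le K\,Z_N(\om).
\]
Now write $Z_N^{1-p}=E[M_{a(B)}Z_N^{-p}]$. By \eqref{shift} and Jensen's inequality,
\[
 \esp Z_N^{1-p}=\esp\,E\left[Z_N(\om+a(B))^{-p}\right]
 \ge\esp\left[\big(E\,Z_N(\om+a(B))\big)^{-p}\right]
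 \ge K^{-p}\,\esp Z_N^{-p}.
\]
All integrands are positive, which justifies exchanging the averages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$a)$]
We claim that
\[
 \esp Z_N^{-p}\le K^{(p+1/2)^2/2}\qquad\text{for all }p\ge-1 .
\]
For $-1\le p\le0$, the left side is at most $(\esp Z_N)^{-p}=1$ by concavity. For $p>0$, Lemma \ref{recursion} carries the claim from $p-1$ to $p$, because $p+\frac12(p-\frac12)^2=\frac12(p+\frac12)^2$. This proves the claim, and \eqref{moments} follows from Lemma \ref{approx} and Fatou's lemma.

Since $K=e^{\sigma^2}$, Markov's inequality with $p=u/\sigma+1/2$ gives
\[
 \p\left[Z<e^{-\sigma(u+\sigma)}\right]
 \le\exp\left\{\tfrac12(u+\sigma)^2-(u+\tfrac\sigma2)(u+\sigma)\right\}
 =e^{-u(u+\sigma)/2}\le e^{-u^2/2},
\]
which is \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$b)$]
As in \cite{MF}, we combine negative moments with regularity. Let $D=(1/n,n)\times(-n,n)$, with $n\ge2$. The right side of \eqref{moments} is bounded on $D$, so by Fubini's theorem
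\[
 \int_D|\she(z)|^{-10}\,dz<\infty\qquad\text{almost surely}.
\]
Almost surely, there is also a finite $C>0$ such that $|\she(z)-\she(z')|\le C|z-z'|^{1/5}$ on $D$. If $\she$ vanished at some $z_0\in D$, we would have $|\she(z)|^{-10}\ge C^{-10}|z-z_0|^{-2}$, which is not integrable near $z_0$ in the plane. Letting $n\to\infty$, we conclude that almost surely $\she$ has no zero in $(0,\infty)\times\re$. Being continuous, and non-negative at $(1,0)$, it is positive everywhere.
\end{proof}

\section{Appendix: The overlap estimate}

The following bound is of Khas'minskii type \cite{Kh}. Its proof is the usual computation of $\esp Z^2$, with $\max_yq_k$ in place of $\int q_k^2\,dy$.

\begin{lemma}\label{overlap-lemma}
For every $N\ge1$ and every continuous $\gamma:[0,t]\to\re$, we have $E\,e^{a(B)\cdot a(\gamma)}\le K_t$.
\end{lemma}

\begin{proof}
Let $h=\sum_Qa_Q(\gamma)e_Q\ge0$, so that $a(B)\cdot a(\gamma)=\int_0^th(s,B_s)\,ds$. On a cell $Q$, the function $h$ equals $(\tau\delta)^{-1}$ times the time that the graph of $\gamma$ spends in $Q$. Over the cells sharing one time interval, these times add up to at most $\tau$. Each cell has width $\delta$, so
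\[
 \int_\re h(s,y)\,dy\le1\qquad\text{for every }s.
\]
The second equality in \eqref{FK} then gives
\begin{equation}\label{series}
 E\,e^{a(B)\cdot a(\gamma)}\le1+\sum_{k\ge1}\int_{T_k}\max_yq_k(s,y)\,ds .
\end{equation}
With $(s_0,y_0)=(0,0)$ and $(s_{k+1},y_{k+1})=(t,x)$, we have
\[
 q_k(s,y)=g_t(x)^{-1}\prod_{i=0}^kg_{s_{i+1}-s_i}(y_{i+1}-y_i).
\]
This Gaussian density is largest at its mean $y_i=s_ix/t$, where the exponential factors cancel:
\begin{equation}\label{max}
 \max_yq_k(s,y)=\sqrt t\,(2\pi)^{-k/2}\prod_{i=0}^k(s_{i+1}-s_i)^{-1/2}.
\end{equation}
Finally, Dirichlet's integral is
\[
 \int_{T_k}\prod_{i=0}^k(s_{i+1}-s_i)^{-1/2}\,ds=\frac{\pi^{(k+1)/2}\,t^{(k-1)/2}}{\Gamma(\frac{k+1}2)}.
\]
Hence the $k$-th term in \eqref{series} equals $\sqrt\pi\,(t/2)^{k/2}/\Gamma(\frac{k+1}2)$, and the right side of \eqref{series} is $K_t$.
\end{proof}

\end{document}
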